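\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{\bf Classification with many classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramovich and Pensky (2019) found explicit non-asymptotic conditions under which chi-square feature selection, followed by a scaled nearest centroid rule, assigns a normal vector to the correct one of $L$ classes with probability at least $1-2\alpha$. We give a short, self-contained proof of their theorem. The comparison of two classes reduces to a product of two independent normal scalars, and the rest is Markov's inequality and the union bound. The proof yields a weaker separation condition and shows that the sample need not be split. The same scalar calculation covers an unknown covariance matrix.
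\end{abstract}

\section{Introduction}

When objects are described by many features, the errors in the estimated class centers accumulate and can ruin a classifier (Bickel and Levina, 2004; Fan and Fan, 2008). The usual remedy is to select features first. Abramovich and Pensky (2019), henceforth AP, analyzed such a two-step procedure for normal vectors and an arbitrary number of classes $L$. Their main result, Theorem~4, bounds its misclassification error with explicit constants for any dimension and class sizes. It shows, in particular, that the effect per class needed to detect a feature decreases with $L$. Recently, Moryoussef and Kipnis (2026) found an asymptotic phase transition in a related model with balanced classes and random effects.

The original proof is the only proof of the AP theorem known to us. To compare two classes on $p_1$ features, it builds a quadratic form in $2p_1$ correlated normal variables, diagonalizes two block matrices simultaneously and finds the spectrum of their product. This represents the form as a weighted sum of non-central chi-squares, whose non-centralities are handled by further matrix identities. Two lemmas of Birg\'e (2001) then supply deviation bounds for classification and selection, which still have to be checked against the hypotheses. Finally, the two steps are joined by independence of two sub-samples.

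The purpose of this paper is to prove the theorem without these tools. Once standardized, the residuals of a new vector from two centroids have the same variance. Hence, in each coordinate, the difference of their squares is a product of two \emph{independent} normal variables. Its Laplace transform gives a closed-form error bound, from which the separation condition is read off in one line. For feature selection, we apply Markov's inequality directly at the threshold, with a parameter for which the three terms of the exponent are bounded by $2u$, $u$ and $-4u$, where $e^{-u}$ is the desired level. A union bound joins the two steps.

The ingredients are classical. For two classes the scaled rule is known as the $Z$-rule (John, 1963), and reductions of discriminant statistics to independent normal or chi-square variables have long been used for exact and asymptotic error rates (John, 1961; Moran, 1975; Yamada, Sakurai and Fujikoshi, 2017). The Laplace transform of a product of normal variables is due to Craig (1936). Inner products of independent normal vectors, and exponents of the form $\Delta^4/(\Delta^2+p/n)$, appear in the study of symmetric two-class mixtures by Giraud and Verzelen (2018) and by Ndaoud (2022), who also conditions on one factor. The chi-square inequalities that we re-derive are those of Laurent and Massart (2000) and Birg\'e (2001). Our contribution is to arrange these ideas into a one-page proof that covers unequal class sizes and loses nothing in the constants.

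Section~\ref{sec:model} describes the procedure and states the results. Section~\ref{sec:unknown}, which the main theorem does not use, treats an unknown covariance matrix. Section~\ref{sec:remarks} contains concluding remarks, and the Appendix contains the proofs.

\section{Feature selection and classification procedure}\label{sec:model}

\subsection{Notation and preliminaries}

We observe independent vectors
\[
\bY_{li}\sim N(\bmm_l,\Sigma),\qquad l=1,\dots,L,\quad i=1,\dots,n_l,
\]
in $\mathbb R^p$, where $L\ge2$ and $\Sigma$ is a known non-singular matrix with diagonal entries $\sigma_j^2$. A new independent vector $\bY_0$ comes from one of the classes. All bounds below hold whichever class this is, and a tie counts as an error.

The $j$-th feature is \emph{significant}, written $x_j=1$, if $m_{1j},\dots,m_{Lj}$ are not all equal; otherwise $x_j=0$. There are $p_1\ge1$ significant features, and a superscript $*$ denotes restriction of a vector or a matrix to them. For $0<\alpha\le1$, put
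\[
L_1=L-1,\qquad t=\ln(L_1/\alpha),\qquad u=\ln(2p/\alpha),
\]
\[
\rho_l=\frac{n_l}{n_l+1},\qquad n_{kl}=\min(n_k,n_l),\qquad
D_{kl}=\rho_k\,(\bmm_k^*-\bmm_l^*)^\top(\Sigma^*)^{-1}(\bmm_k^*-\bmm_l^*).
\]

\subsection{Oracle classification}

Let $\bar\bY_k$ be the sample mean of the $k$-th class. If the significant features were known, one would assign $\bY_0$ to the class
\begin{equation}\label{eq:oracle}
\tilde l=\operatorname*{argmin}_{1\le k\le L}\
\rho_k\,(\bY_0^*-\bar\bY_k^*)^\top(\Sigma^*)^{-1}(\bY_0^*-\bar\bY_k^*).
\end{equation}

\begin{theorem}\label{th:oracle}
If $\bY_0$ comes from the $l$-th class, then
\begin{equation}\label{eq:bound}
P(\tilde l\ne l)\le\sum_{k\ne l}\exp\left(-\frac{D_{kl}^2}{8D_{kl}+16p_1/n_{kl}}\right).
\end{equation}
In particular, $P(\tilde l\ne l)\le\alpha$ provided that
\begin{equation}\label{eq:sep}
D_{kl}\ge 8t+4\sqrt{p_1t/n_{kl}}\qquad\text{for all pairs }k\ne l.
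\end{equation}
\end{theorem}

In this notation the separation condition of AP reads
\begin{equation}\label{eq:sepAP}
\min(D_{kl},D_{lk})\ge 8t+\frac{8t}{\sqrt{2n_{kl}}}+8\sqrt{p_1t/n_{kl}}
\qquad\text{for all pairs }k\ne l.
\end{equation}
Condition \eqref{eq:sep} is weaker: the second term is dropped and the third is halved.

\subsection{Feature selection procedure}

Features are selected from a sub-sample with class sizes $n_l^{(1)}\ge1$, total size $N_1$ and class means $\bar\bY_l^{(1)}$. The one-way ANOVA statistic of the $j$-th feature and its non-centrality parameter are
\begin{equation}\label{eq:zeta}
\zeta_j=\sigma_j^{-2}\sum_{l=1}^L n_l^{(1)}\big(\bar Y_{lj}^{(1)}-\bar Y_{\cdot j}^{(1)}\big)^2,
\qquad
\mu_j=\sigma_j^{-2}\sum_{l=1}^L n_l^{(1)}\beta_{lj}^2,
\end{equation}
where $\bar Y_{\cdot j}^{(1)}=N_1^{-1}\sum_l n_l^{(1)}\bar Y_{lj}^{(1)}$ is the grand mean and $\beta_{lj}=m_{lj}-E\bar Y_{\cdot j}^{(1)}$. The selected features are indicated by
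\begin{equation}\label{eq:test}
\hat x_j=I\{\zeta_j>\lambda\},\qquad \lambda=L_1+2\sqrt{L_1u}+2u.
\end{equation}

\begin{theorem}\label{th:select}
We have $P(\hat x\ne x)\le\alpha/2$ provided that
\begin{equation}\label{eq:effect}
\mu_*:=\min_{j:\,x_j=1}\mu_j\ \ge\ 4\big(3u+\sqrt{L_1u}\big).
\end{equation}
\end{theorem}

\noindent{\bf Remark on centering.}
AP also introduce and use $\mu_j$ as the non-centrality parameter of $\zeta_j$. This requires $\sum_l n_l^{(1)}\beta_{lj}=0$, as above, whereas the constraint printed in AP is $\sum_l\beta_{lj}=0$. The two agree for equal class sizes. In general the weights are necessary, since without them the main theorem is false.

To see this, let $L=2$, $\Sigma=I_p$, $\alpha=0.1$, $\bmm_1=\mathbf 0$ and $\bmm_2=(\frac12,\dots,\frac12)$, with class sizes $1$ and $M$ for both selection and classification. Condition \eqref{eq:sepAP} holds for large $p$. Unweighted centering gives $\sum_l n_l^{(1)}\beta_{lj}^2=(M+1)/16$, which then meets \eqref{eq:effect} for large $M$. But the true non-centrality is below $1/4$ and $\sqrt\lambda\ge\sqrt{2u}+1/2$, so $P(\zeta_j>\lambda)\le P(|N(0,1)|>\sqrt{2u})\le e^{-u}$. With probability at least $0.95$ no feature is selected, and one of the two classes has error at least $0.475>2\alpha$.

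\subsection{Classification rule and misclassification error}

Take a second sub-sample, with class sizes $n_l^{(2)}\ge1$ and total size $N_2$. Both sub-samples are chosen independently of the observed values. AP take them disjoint, while here they may overlap or coincide. Let $\hat l$ be the rule \eqref{eq:oracle} computed from the second sub-sample, with the selected features in place of the significant ones. For this rule, $\rho_l$, $n_{kl}$ and $D_{kl}$ are defined through the sizes $n_l^{(2)}$.

\begin{theorem}\label{th:main}
Under conditions \eqref{eq:sep} and \eqref{eq:effect},
\[
P(\text{\rm correct classification})\ge1-\tfrac32\,\alpha .
\]
\end{theorem}

This contains Theorem~4 of AP, which asserts the bound $1-2\alpha$ for disjoint sub-samples and $\alpha\le1/2$, under \eqref{eq:sepAP} and \eqref{eq:effect}.

\section{Unknown covariance matrix}\label{sec:unknown}

Now let $\Sigma$ be unknown. Let $\hat\sigma_j^2$ be the pooled within-class variance of the first sub-sample, with divisor $N_1-L>0$. (AP print the divisor $N_1$, but the proof of their Lemma~3 uses $N_1-L$.) Following AP, assume that
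\[
\kappa=2\sqrt{\frac{u}{N_1-L}}+\frac{2u}{N_1-L}<1,
\]
and replace $\sigma_j^2$ by $\hat\sigma_j^2$ and $\lambda$ by $\lambda_1=\lambda/(1-\kappa)$ in the test \eqref{eq:test}. In the classification rule, replace $\Sigma$ by the pooled within-class covariance matrix of the second sub-sample, whose divisor does not affect the decision.

\begin{theorem}\label{th:unknown}
Let $p_1\ge\max\{L,2\ln(2/\alpha)\}$ and $6\sqrt{p_1/N_2}\le\gamma<1$. Assume that
\begin{gather}
\mu_*+L_1-2\sqrt{(L_1+2\mu_*)u}\ \ge\ \lambda_1(1+\kappa),\label{eq:effect2}\\
D_{kl}\ge\frac{1+\gamma}{1-\gamma}\Big(8t+4\sqrt{p_1t/n_{kl}}\Big)
\qquad\text{for all pairs }k\ne l.\label{eq:sep2}
\end{gather}
Then $P(\text{\rm correct classification})\ge1-3\alpha$.
\end{theorem}

Theorem~6 of AP gives $1-4\alpha$ under stronger assumptions. There
$\gamma=2\{\lambda_{\max}(\Sigma^*)/\lambda_{\min}(\Sigma^*)\}^2\sqrt{C_1p_1/N_2}<1$ with $C_1\ge9$, and the separation condition implies
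$(1-\gamma)D_{kl}\ge8t(1+\gamma)+8\sqrt{p_1t/n_{kl}}$, hence \eqref{eq:sep2}.

\section{Concluding remarks}\label{sec:remarks}

The proof shows what the weights $\rho_l$ accomplish. By equalizing the variances of the two residuals, they make their sum and their difference independent. The new observation nearly cancels in the difference, whose variance is at most $2/(n_{kl}+1)$. This is why the dimension enters \eqref{eq:bound} only through $p_1/n_{kl}$.

AP used the whole sample for both steps in their numerical examples, although their theorems assume a split. Theorems~\ref{th:main} and~\ref{th:unknown} allow this reuse of the data.

\section{Appendix}

Besides the normal moment generating function, we use one Gaussian integral, obtained by completing the square. If $\bX\sim N(\boldsymbol\nu,\tau^2I_d)$ and $2h\tau^2<1$, then
\begin{equation}\label{eq:gauss}
Ee^{h\|\bX\|^2}=(1-2h\tau^2)^{-d/2}\exp\left(\frac{h\|\boldsymbol\nu\|^2}{1-2h\tau^2}\right).
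\end{equation}

\begin{lemma}\label{lem:scalar}
Let $(U,V)$ be bivariate normal with means $0$ and $\theta$, unit variances and correlation $r\ge n/(n+1)$, where $n\ge1$. Then, for $0\le s\le1/4$,
\[
\ln Ee^{s(U^2-V^2)}\le-s\theta^2+s^2(2\theta^2+4/n).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $V^2-U^2=AB$ with $A=V+U$ and $B=V-U$. These variables are uncorrelated, hence independent. Both have mean $\theta$, and their variances are $a=2+2r$ and $b=2-2r$. Note that $a+b=4$ and $c:=s^2ab\le8s^2/(n+1)<1$. Averaging over $A$ gives
\[
E(e^{-sAB}\mid B)=e^{-s\theta B+s^2aB^2/2}=\exp\left(\frac{(saB-\theta)^2-\theta^2}{2a}\right).
\]
Since $saB-\theta\sim N((sa-1)\theta,\,ac)$, formula \eqref{eq:gauss} with $h=1/(2a)$ yields
\[
Ee^{-sAB}=\frac1{\sqrt{1-c}}\exp\left(\frac{\theta^2}{2a}\Big[\frac{(1-sa)^2}{1-c}-1\Big]\right)
=\frac1{\sqrt{1-c}}\exp\left(-\frac{s(1-2s)\theta^2}{1-c}\right).
\]
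The last exponent is at most $-s(1-2s)\theta^2$, and
$\dfrac1{1-c}\le1+\dfrac{8s^2}{n+1-8s^2}\le e^{8s^2/n}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:oracle}]
Fix $k\ne l$, write $D=D_{kl}$ and $n=n_{kl}$, and let
\[
\bU=\sqrt{\rho_l}\,(\Sigma^*)^{-1/2}(\bY_0^*-\bar\bY_l^*),\qquad
\bV=\sqrt{\rho_k}\,(\Sigma^*)^{-1/2}(\bY_0^*-\bar\bY_k^*).
\]
Both vectors have covariance $I_{p_1}$, and their cross-covariance is $rI_{p_1}$ with $r=\sqrt{\rho_k\rho_l}\ge n/(n+1)$. Also $E\bU=\mathbf0$ and $\|E\bV\|^2=D$. Thus the pairs $(U_j,V_j)$ are independent and satisfy the assumptions of Lemma~\ref{lem:scalar}. By Markov's inequality, for $0\le s\le1/4$,
\begin{equation}\label{eq:markov}
P(\|\bV\|^2\le\|\bU\|^2)\le\prod_{j=1}^{p_1}Ee^{s(U_j^2-V_j^2)}
\le\exp\{-sD+s^2(2D+4p_1/n)\}.
\end{equation}
Taking $s=D/(4D+8p_1/n)$ and summing over $k$ gives \eqref{eq:bound}. Under \eqref{eq:sep} we have $D(D-8t)\ge(D-8t)^2\ge16p_1t/n$, so each of the $L_1$ summands is at most $e^{-t}=\alpha/L_1$.
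\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:select}]
The vector $\big(\sqrt{n_l^{(1)}}\,\bar Y_{lj}^{(1)}/\sigma_j\big)_{l\le L}$ has covariance $I_L$, and $\zeta_j$ is the squared norm of its projection onto the hyperplane orthogonal to $\big(\sqrt{n_l^{(1)}}\big)_{l\le L}$. So \eqref{eq:gauss} applies to $\zeta_j$ with $d=L_1$, $\tau=1$ and $\|\boldsymbol\nu\|^2=\mu_j$. Put $v=\sqrt{u/d}$ and $q=1+2v+2v^2\le e^{2v}$. Then $\lambda=dq$, and \eqref{eq:effect} reads $\mu_*\ge4u(1+3v)/v$.

If $x_j=0$, Markov's inequality with $h=(1-1/q)/2$ gives
\begin{equation}\label{eq:upper}
P(\zeta_j>dq)\le q^{d/2}e^{-d(q-1)/2}\le e^{dv-d(v+v^2)}=e^{-u}.
\end{equation}
If $x_j=1$, take $h=-s\le0$ instead. Since $\ln(1+2s)\ge2s-2s^2$, for any $y$,
\begin{equation}\label{eq:lower}
P(\zeta_j\le y)\le e^{sy}Ee^{-s\zeta_j}\le\exp\left(s(y-d)+ds^2-\frac{s\mu_*}{1+2s}\right).
\end{equation}
Choose $y=\lambda$ and $s=v/(1+v)$. Then $y-d=2dv(1+v)$ and $s/(1+2s)=v/(1+3v)$, so the exponent is at most $2u+u-4u=-u$. Hence $P(\hat x\ne x)\le pe^{-u}=\alpha/2$.
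\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Let $\tilde l$ be the oracle rule based on the second sub-sample. On the event $\hat x=x$ the rules $\hat l$ and $\tilde l$ coincide. Therefore, whatever the dependence between the sub-samples,
\begin{equation}\label{eq:union}
P(\hat l\ne l)\le P(\tilde l\ne l)+P(\hat x\ne x),
\end{equation}
which is at most $\alpha+\alpha/2$ by Theorems~\ref{th:oracle} and~\ref{th:select}.
\end{proof}

The main theorem is now proved. The extension to unknown $\Sigma$ needs one published bound (Davidson and Szarek, 2001, Theorem~II.13; Vershynin, 2012, Corollary~5.35). If $G$ is an $m\times d$ matrix of independent $N(0,1)$ entries, $m\ge d$ and $z\ge0$, then with probability at least $1-2e^{-z^2/2}$ all singular values of $G$ are within $\sqrt d+z$ of $\sqrt m$.

\begin{proof}[\bf Proof of Theorem \ref{th:unknown}]
We use \eqref{eq:union}, where $\tilde l$ is now based on the significant features and the estimated covariance matrix.

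\emph{Selection.} Keep $\zeta_j$ as in \eqref{eq:zeta} and let $R_j=\hat\sigma_j^2/\sigma_j^2$, so that $\hat x_j=I\{\zeta_j>\lambda_1R_j\}$. In \eqref{eq:lower}, use $1/(1+2s)\ge1-2s$ and take $s=\sqrt{u/(d+2\mu_*)}$ to obtain
\begin{equation}\label{eq:lower2}
P\Big(\zeta_j\le\mu_*+d-2\sqrt{(d+2\mu_*)u}\Big)\le e^{-u}.
\end{equation}
The calculations \eqref{eq:upper} and \eqref{eq:lower2}, with $d=N_1-L$ and zero non-centrality, also apply to $(N_1-L)R_j\sim\chi^2_{N_1-L}$. They bound each of $P(R_j>1+\kappa)$ and $P(R_j<1-\kappa)$ by $e^{-u}$. A non-significant feature is selected only if $\zeta_j>\lambda$ or $R_j<1-\kappa$. A significant one is missed only if $\zeta_j\le\lambda_1(1+\kappa)$ or $R_j>1+\kappa$. Thus \eqref{eq:effect2} gives $P(\hat x\ne x)\le2pe^{-u}=\alpha$.

\emph{Classification.} Let $m=N_2-L$, let $\widehat\Sigma^*$ be the pooled covariance matrix of the significant features with divisor $m$, and put $S=m(\Sigma^*)^{-1/2}\widehat\Sigma^*(\Sigma^*)^{-1/2}$. By normality, $S$ is independent of $\bY_0$ and of the class means of the second sub-sample, and is distributed as $G^\top G$ with $d=p_1$. Since $L\le p_1<N_2/36$, we have
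\[
\varepsilon:=2\sqrt{p_1/m}\le3\sqrt{p_1/N_2}\le\gamma/2 .
\]
Taking $z=\sqrt{p_1}$, we find that with probability at least $1-\alpha$,
\[
\frac{\lambda_{\min}(S)}{\lambda_{\max}(S)}\ge\frac{(1-\varepsilon)^2}{(1+\varepsilon)^2}
\ge\frac{1-2\varepsilon}{1+2\varepsilon}\ge\frac{1-\gamma}{1+\gamma}.
\]
Condition on such an $S$, and let $w_j\in[\frac{1-\gamma}{1+\gamma},1]$ be the eigenvalues of $\lambda_{\min}(S)S^{-1}$. Express the vectors $\bU,\bV$ from the proof of Theorem~\ref{th:oracle} in an orthonormal eigenbasis of $S$, which preserves their covariance structure and $\|E\bV\|$. Class $k$ beats or ties with class $l$ exactly when $\sum_jw_j(U_j^2-V_j^2)\ge0$. Apply Lemma~\ref{lem:scalar} with $sw_j$ in place of $s$, and use $w_j^2\le w_j\le1$. The probability of this event is then bounded by the right-hand side of \eqref{eq:markov} with
\[
D=\sum_jw_j(EV_j)^2\ge\frac{1-\gamma}{1+\gamma}\,D_{kl}\ge8t+4\sqrt{p_1t/n_{kl}},
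\]
and hence, as before, by $\alpha/L_1$. Summing over $k$ and adding the exceptional probability for $S$ gives $P(\tilde l\ne l)\le2\alpha$. The total error is at most $3\alpha$.
\end{proof}

\end{document}
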